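\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Hs}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Oo}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\sHom}{\underline{\Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
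\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Fourier--Mukai duality in families]{Fourier--Mukai Duality for Families of Generalized Complex Tori and the Maslov Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the non-commutative Fourier--Mukai duality of Antweiler and Block to holomorphic families of generalized complex tori, without their non-degeneracy hypothesis. The complex structure, the bivector and the B-field may vary on both sides. For two T-dual families over a compact complex manifold, a relative Poincar\'e kernel exists if and only if a Maslov class vanishes. It is then unique up to a shift and a line bundle, and it induces an equivalence of the categories of cohesive modules. We also give T-dual families over an elliptic curve whose categories are not equivalent.
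\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An equivalence of derived categories becomes a tool for moduli problems once it holds in families. The model case is the Fourier--Mukai transform.

\begin{theorem*}[Mukai \cite{Mu81,Mu87}]
For an abelian scheme $T$ over a smooth variety, the relative Poincar\'e bundle induces an equivalence $D^b_{coh}(T)\cong D^b_{coh}(T^\vee)$.
\end{theorem*}

The derived category of a complex torus also deforms in a non-commutative and in a gerby direction. Let $\Gamma\subset V$ be a lattice of rank $2n$. A \emph{triple} $(I,\beta,B)$ consists of a complex structure, a real bivector and a real two-form on $V$. It defines the curved dg-algebra
\[
\A(I,\beta,B)=\bigl(C^\infty(V/\Gamma)\otimes\wedge^{0,*}V^\vee,\ \star,\ \bar\partial,\ 2\pi iB^{0,2}\bigr),\qquad u_\gamma\star u_{\gamma'}=e^{\pi i\beta(\gamma,\gamma')}u_{\gamma+\gamma'},
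\]
and the generalized complex structure $\J=e^\beta e^B\J_Ie^{-B}e^{-\beta}$ on $V\oplus V^\vee$, where $\J_I=\mathrm{diag}(I,-I^*)$. A triple $(I_1,\beta_1,B_1)$ on $V/\Gamma$ and a triple $(I_2,\beta_2,B_2)$ on $V^\vee/\Gamma^\vee$ are \emph{T-dual} if they define the same $\J$. We write $\mathcal P_\A$ for the dg-category of cohesive $\A$-modules \cite{Bl}.

\begin{theorem*}[Antweiler--Block \cite{AB}]
If the triples are T-dual and $\xi=1-\beta_2^\sharp\beta_1^\sharp$ is invertible, a Heisenberg bimodule induces a quasi-equivalence $\mathcal P_{\A(I_1,\beta_1,B_1)}\simeq\mathcal P_{\A(I_2,\beta_2,B_2)}$.
\end{theorem*}

From this, Antweiler, Cort\'es, Holstein, R\"oser and Witte \cite{ACHRW} deduce that the category depends only on $\J$ and is invariant under T-duality. For a single torus the hypothesis on $\xi$ is therefore unnecessary. One might expect that T-dual holomorphic families always have equivalent categories. We show that this is false, and we find the exact obstruction to duality.

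\medskip\noindent\textbf{Holomorphic families.}
Let $S$ be a complex manifold and $\Gamma$ a local system of lattices on $S$. A smooth family of triples is \emph{holomorphic} if the $(-i)$-eigenbundle of $\J$ is a holomorphic subbundle of $(V\oplus V^\vee)_\C$.

For T-dual families, let $W_1,W_2\subset V\oplus V^\vee$ be the graphs of $\beta_1^\sharp$ and $\beta_2^\sharp$. They are $\J$-invariant and maximal isotropic, hence Lagrangian for the symplectic form $\langle\J-,-\rangle$. So they have a Maslov class
\[
\mu(W_1,W_2)\in H^1(S,\Z).
\]
Since $W_1\cap W_2\cong\ker\xi$, this class counts, with signs and multiplicities, the points of a loop at which $\xi$ is not invertible.

\medskip\noindent\textbf{Contents of the paper.}

\emph{Algebras and the Grauert principle.}
The first difficulty is to define the category of a family. A non-constant real $\beta$ is never holomorphic, and then $\bar\partial_S$ is not a derivation of $\star$. We correct the product by terms of positive degree on $S$, after which the $(0,1)$-forms along the fibers generate a Clifford algebra. This gives a curved dg-algebra $\A$ over $\Omega^{0,*}(S)$ with fibers $\A(I_s,\beta_s,B_s)$ (Proposition \ref{algebra}). The construction uses an auxiliary connection, which exists exactly when the family is holomorphic. If $\beta$ is locally constant, no correction is needed. The corrected product loses a derivative, so the Grauert theorem of \cite{AB} does not apply, and we prove a relative one (Theorem \ref{grauert}).

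\emph{Duality.}
To every T-dual pair of triples we attach a bimodule, well defined up to shift and homotopy equivalence. For invertible $\xi$ it is the Heisenberg bimodule of \cite{AB}, up to sign conventions. A \emph{Poincar\'e module} for two families is a bimodule with these fibers.

\begin{theorem*}[Theorem \ref{main}]
Let $\A_1,\A_2$ be the algebras of two T-dual holomorphic families over a compact connected complex manifold $S$. A cohesive Poincar\'e module exists if and only if $\mu(W_1,W_2)=0$. In that case it is unique up to homotopy equivalence, a shift and a holomorphic line bundle on $S$, and it induces a quasi-equivalence $\mathcal P_{\A_1}\simeq\mathcal P_{\A_2}$.
\end{theorem*}

The condition holds if $\xi$ is invertible everywhere, and it is empty if $H^1(S,\Z)=0$. For $S$ a point we recover the theorem quoted above. When the class does not vanish, duality can fail altogether.

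\begin{theorem*}[Theorem \ref{counter}]
There are T-dual holomorphic families over an elliptic curve, with $n=2$ and $\J$ constant, for which $H^0\mathcal P_{\A_1}$ and $H^0\mathcal P_{\A_2}$ are not equivalent as triangulated categories.
\end{theorem*}

We treat families with a zero section and cohesive modules. We do not consider twists by torsors, or the larger categories of Fr\'echet modules in \cite{AB}.

\medskip\noindent\textbf{Relation with other work.}
Dualities for commutative torus fibrations with gerbes are due to Donagi--Pantev \cite{DP} and Ben-Bassat \cite{BB}. Formal non-commutative duality is in \cite{BBP,ABP}, and duality for a single gerby torus in \cite{BD}. Mathai and Rosenberg \cite{MR} found bundles of non-commutative tori in topological T-duality. Yashinski \cite{Ya} studies the failure of the Leibniz rule in such bundles. The shifts behind our obstruction resemble the motion of the heart of a non-commutative elliptic curve as $\beta$ varies \cite{PS}.

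The use of Quillen's criterion and the Koszul computation in Proposition \ref{inversion} follow \cite{AB}, and homotopy transfer is due to Block \cite{Bl}. Our local kernels are weighted Dolbeault complexes attached to a real Lagrangian in a complex symplectic space, a device of Sj\"ostrand \cite{Sj}; compare \cite{GW}. They are glued as in \cite[3.2.4]{BBD}.

\medskip\noindent\textbf{Notations and conventions.}
A \emph{base} is a manifold $S$ with local coordinates $(s,t)\in\C^k\times\R^l$ such that different choices of $s$ are holomorphic functions of each other. Let $R$ be the sheaf of complex forms modulo $ds$, with differential $d=\bar\partial_s+d_t$, and let $\Oo=\ker(d|R^0)$. The Poincar\'e lemma holds for $R$. We use three kinds of bases: complex manifolds, real intervals, and smooth fiber bundles over a complex manifold, with $t$ along the fibers. Our constructions pull back along smooth maps that preserve $\Oo$.

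Algebras and modules are bounded graded sheaves of $R$-modules. They are fine, so over a compact base they can be replaced by their global sections. A module over $(\A,d,\Theta)$ has a differential $\D$ with the Leibniz rule and $\D^2=\Theta$. Homotopy equivalence is written $\simeq$. The fiber $Q_s$ is the stalk tensored over $R$ with $\C$; for sheaves of smooth families this is evaluation at $s$, by Hadamard's lemma.

Brackets are graded, repeated indices are summed, and $\Ss$ denotes Schwartz spaces. Tensor products are algebraic unless they carry a hat. We use Grothendieck's theorem \cite{Gr} that $F\ho-$ preserves exactness of a complex of Fr\'echet spaces if $F$ is Fr\'echet and either $F$ or the complex is nuclear.

\section{Generalized Dolbeault algebras in families}

\subsection{Torus data}

\begin{definition}
A \emph{torus datum} on a base consists of a local system of lattices $\Xi$, with $X=\Xi\otimes\R$, a complex vector bundle $P$, a skew form $\phi$ on $E=X_\C\oplus P$, and a connection $\nabla:E\to R^1\otimes E$, such that:
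\begin{enumerate}
\item[(i)] $\phi$ is imaginary on $X$;
\item[(ii)] the maps $X\to P^\vee$ and $P\to E^\vee$ defined by $\phi$ are fiberwise injective;
\item[(iii)] $\nabla$ preserves $\phi$ and $P$, and induces the flat connection on $E/P=X_\C$.
\end{enumerate}
\end{definition}

Let $p_a$ be a local frame of $P$ with dual frame $\zeta^a$. Write $\phi_{ab}=\phi(p_a,p_b)$ and $\nabla p_a=\omega_a^bp_b$. For $\gamma\in\Xi$ write $\nabla\gamma=\theta_\gamma=\theta_\gamma^ap_a$.

\begin{lemma}\label{connection}
Let $(\Xi,P,\phi)$ satisfy (i) and (ii), and let $L=P^\perp\subset E$. Then
\[
j(y)=\bigl(y\bmod P,\ \tfrac1{2\pi i}\phi(y,-)\bigr)
\]
embeds $L$ as a maximal isotropic subbundle of $X_\C\oplus X_\C^\vee$. A connection as in (iii) exists if and only if $d$ preserves $j(L)$. Its curvature is
\begin{equation}\label{kappa}
\nabla^2y=\kappa^{ab}\phi(p_a,y)\,p_b
\end{equation}
for a unique $\kappa\in R^2\otimes S^2P$, and $\nabla\kappa=0$.
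\end{lemma}

\begin{proof}
The first claim follows from (ii) and skewness. Let $\nabla^0$ be the sum of the flat connection on $X_\C$ and any connection on $P$. We need $A\in R^1\otimes\Hom(E,P)$ with $\nabla^0\phi=\phi(A-,-)+\phi(-,A-)$. Since $\phi$ identifies $P$ with the annihilator of $L$, such an $A$ exists exactly when $\nabla^0\phi$ vanishes on $L\times L$. For sections $y,y'$ of $L$,
\[
2\pi i\langle dj(y),j(y')\rangle=\phi(y',\nabla^0y)+(\nabla^0\phi)(y,y')+\phi(\nabla^0y,y')=(\nabla^0\phi)(y,y').
\]
As $j(L)$ is maximal isotropic, this proves the criterion.

The curvature takes values in $P$, and $\phi(\nabla^2y,y')$ is symmetric in $y,y'$. So this form descends to $E/L=P^\vee$, where it defines $\kappa$. The Bianchi identity gives $\nabla\kappa=0$.
\end{proof}

\begin{example}\label{triples}
For a smooth family of triples put $\Xi=\Gamma^\vee$, $P=V^{0,1}$ and
\[
\tfrac1{2\pi i}\phi(x+p,x'+p')=\beta(x,x')+x'(p)-x(p')+B(p,p').
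\]
Then $j(L)=\{p+x+\beta^\sharp x:\ p\in P,\ x|_P=B(p,-)|_P\}$ is the $(-i)$-eigenbundle of $\J$. So $\nabla$ exists exactly when the family is holomorphic. We always fix one such $\nabla$. If $\beta$ is locally constant, we can take $\theta=0$ and $\kappa=0$.

Conversely, fix $\J$ and let $W$ be a $\J$-invariant maximal isotropic subbundle transverse to $V$. It is the graph of a bivector $\beta$, and $e^{-\beta}\J e^\beta$ preserves $V^\vee$. This structure therefore induces a complex structure $I$ on $V$ and is a B-transform of $\J_I$. Thus $W$ determines $I$, $\beta$ and $B^{0,2}$.
\end{example}

\subsection{The algebra of a torus datum}

Let $\Cl$ be generated over $R$ by the $\zeta^a$, in degree one, subject to $[\zeta^a,\zeta^b]=\kappa^{ab}$. Filtering by the number of $\zeta$'s gives $\Cl\cong R\otimes\wedge P^\vee$ as an $R$-module. The formula $\alpha_\gamma(\zeta^a)=\zeta^a+\theta_\gamma^a$ defines an action of $\Xi$ on $\Cl$.

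Let $\A$ be the sheaf of sums $\sum_{\gamma\in\Xi}c_\gamma u_\gamma$, where the $c_\gamma\in\Cl$ and all their derivatives decrease rapidly, locally uniformly on $S$. The product is
\begin{equation}\label{product}
u_\gamma c=\alpha_\gamma(c)u_\gamma,\qquad u_\gamma u_{\gamma'}=e^{\phi(\gamma,\gamma')/2}u_{\gamma+\gamma'}.
\end{equation}
Put $\delta_\gamma=\phi(p_a,\gamma)\zeta^a$ and $\eta_\gamma=\delta_\gamma+\frac12\phi(\theta_\gamma,\gamma)$, and define
\[
d\zeta^b=-\omega_a^b\zeta^a,\qquad du_\gamma=\eta_\gamma u_\gamma,\qquad\Theta=\tfrac12\phi_{ab}\zeta^a\zeta^b.
\]
The operations converge, because $\alpha_\gamma$, $\eta_\gamma$ and the derivatives of the phases grow polynomially.

\begin{proposition}\label{algebra}
$(\A,d,\Theta)$ is a curved dg-algebra over $R$. In Example \ref{triples} its fibers are the algebras $\A(I_s,\beta_s,B_s)$.
\end{proposition}

\begin{proof}
The differential respects the Clifford relation because $\nabla\kappa=0$, and $d\Theta=0$ because $\nabla\phi=0$. By \eqref{kappa}, both $d^2\zeta^c$ and $[\Theta,\zeta^c]$ equal $\phi_{ab}\kappa^{bc}\zeta^a$.

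Next, $(d\alpha_\gamma-\alpha_\gamma d)\zeta^c=d\theta_\gamma^c+\omega_a^c\theta_\gamma^a$ is the $c$-th component of $\nabla^2\gamma$. It equals $\kappa^{ac}\phi(p_a,\gamma)=[\delta_\gamma,\zeta^c]$. Hence
\begin{equation}\label{dalpha}
d\alpha_\gamma-\alpha_\gamma d=[\delta_\gamma,\alpha_\gamma(-)],
\end{equation}
so $d$ respects the first relation in \eqref{product}. It respects the second because
\[
\eta_\gamma+\alpha_\gamma(\eta_{\gamma'})-\eta_{\gamma+\gamma'}=\tfrac12\phi(\theta_\gamma,\gamma')+\tfrac12\phi(\gamma,\theta_{\gamma'})=\tfrac12d\phi(\gamma,\gamma').
\]
Finally, with $\theta=\theta_\gamma$,
\[
d\delta_\gamma=-\phi_{ab}\theta^a\zeta^b,\qquad\tfrac12d\phi(\theta,\gamma)=\delta_\gamma^2-\tfrac12\phi_{ab}\theta^a\theta^b,\qquad\eta_\gamma^2=\delta_\gamma^2.
\]
Therefore $d\eta_\gamma-\eta_\gamma^2=\Theta-\alpha_\gamma(\Theta)$, which says that $d^2u_\gamma=[\Theta,u_\gamma]$. On a fiber, $\omega$, $\theta$ and $\kappa$ disappear.
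\end{proof}

The assignment $u_\gamma\mapsto u_{-\gamma}$, $\zeta^a\mapsto\zeta^a$ identifies $\A^{op}$ with the algebra of $-\phi$. We write $\A_2\ho\A_1^{op}$ for the algebra of the direct sum datum with form $\phi_2-\phi_1$.

\begin{lemma}\label{trace}
The connection on $\ell=\det P^\vee$ is flat. The coefficient of top $\zeta$-degree in $c_0$ defines a closed graded trace $\tau:\A\to R\otimes\ell[-\operatorname{rk}P]$.
\end{lemma}

\begin{proof}
Commutators with $\zeta^a$ and the maps $\alpha_\gamma-1$ lower the filtration of $\Cl$. So the projection to the top quotient is an $\alpha$-invariant trace on $\Cl$, and $\tau$ is a trace. The differential preserves Fourier modes and induces $\nabla$ on the top quotient. Flatness follows from $\tau([\Theta,-])=0$.
\end{proof}

\section{The Grauert principle in families}

\subsection{Perfect modules}

The \emph{reduction} of an $\A$-module $Q$ is the complex of $\A^0$-modules $Q^\red=Q/\A^{>0}Q$. Its differential is $R^0$-linear. We call $Q$
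\begin{itemize}
\item \emph{quasi-cohesive} if $Q\cong\A\otimes_{\A^0}Q^\red$ as a graded module;
\item \emph{cohesive} if, in addition, $Q^\red$ is finitely generated projective;
\item \emph{perfect} if it is locally homotopy equivalent to a cohesive module.
\end{itemize}
A graded summand of an induced module $\A\otimes_{\A^0}C$ is induced. Indeed, an idempotent $e$ with reduction $e_0$ is conjugate to $1\otimes e_0$ by the unipotent element $ee_0+(1-e)(1-e_0)$. A map of $\A^0$-modules has \emph{finite rank} if it factors through a finite free module.

For a family $T_s$ of operators on $\Ss(\Z^r)\otimes\C^k$ put
\[
\|T\|_l=\sup_s\sum_\gamma(1+|\gamma|)^l\sup_\lambda|T_s(\lambda+\gamma,\lambda)|.
\]
Call $T$ \emph{regular} if these norms are finite and $(s,f)\mapsto T_sf$ is smooth. Left and right multiplications in $\A^0$ are locally regular.

\begin{lemma}\label{neumann}
If $T$ is regular and $\|T\|_0<1$, then $J=(1+T)^{-1}$ exists and is regular.
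\end{lemma}

\begin{proof}
We have $\|T^j\|_l\le j^{l+1}\|T\|_l\|T\|_0^{j-1}$. So the Neumann series converges in every norm, uniformly in $s$, and $J$ is jointly continuous. The identity $J_s-J_{s'}=-J_s(T_s-T_{s'})J_{s'}$ gives $\partial J=-J(\partial T)J$. Smoothness follows by induction.
\end{proof}

\begin{lemma}\label{reduction}
Let $Q$ be quasi-cohesive with reduction $C$.
\begin{enumerate}
\item If $C$ is locally contractible, then $Q$ is contractible.
\item Let $C'\to C$ be a homotopy equivalence with $C'$ finitely generated projective. It lifts to a homotopy equivalence $M\to Q$ with $M$ cohesive and $M^\red=C'$.
\item $Q$ is perfect if and only if $1_C$ is locally homotopic to a map of finite rank. If $S$ is compact, $Q$ is then homotopy equivalent to a cohesive module.
\item If $Q$ is cohesive and $C_s$ is acyclic, then $Q$ is contractible near $s$.
\end{enumerate}
\end{lemma}

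\begin{proof}
(1) A partition of unity gives a contraction $h$ of $C$. Then $[\D,1\otimes h]$ is closed and unipotent, hence invertible.

(2) Choose a connection on $\A\otimes C'$ that reduces to the differential of $C'$, and extend $C'\to C$ linearly. On the cone we obtain an operator $\D'$ with the Leibniz rule. The error $\D'^2-\Theta$ is $\A$-linear, vanishes on $Q$ and commutes with $\D'$. If it raises the $\A$-degree by at least $k\ge1$, its leading term is a cocycle in
\[
\Hom_{\A^0}\bigl(C'[1],\A^k\otimes\Cone(C'\to C)\bigr).
\]
This complex is acyclic, so correcting $\D'$ on $\A\otimes C'$ replaces $k$ by $k+1$. After finitely many steps we have $M\to Q$, and its cone is contractible by (1).

(3) By Quillen \cite[Proposition 1.1]{Qu}, a bounded complex over a ring is homotopy equivalent to a bounded complex of finitely generated projectives if and only if its identity is homotopic to a map of finite rank. Apply this and (2). On a compact base, first combine the local homotopies by a finite partition of unity.

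(4) The complex $C_s$ is contractible. Extend a contraction to a map $h$ near $s$. Its commutator with the differential is $1+T$ with $T_s=0$, which is invertible near $s$ by Lemma \ref{neumann}. Now use (1).
\end{proof}

\subsection{Direct images}

For $i=1,2$, let $(\Xi_i,P_i,\phi_i)$ satisfy (i) and (ii). Let $F$ be a finite sum of shifts of $\A_2^0\ho\A_1^0\otimes\wedge P_1^\vee$, and let $\bar\partial$ multiply the Fourier mode $(\gamma_2,\gamma_1)$ by $\delta_{\gamma_1}$. A \emph{multiplier} is an $\A_2^0$-linear endomorphism of $F$ whose matrix entries are finite sums of composites of left and right multiplications.

\begin{proposition}\label{finite}
Let $e$ be an idempotent multiplier of degree zero and $G$ a multiplier of degree one. Suppose that $D=e(\bar\partial+G)e$ has square zero. Then the identity of $(eF,D)$ is locally homotopic to a map of finite rank over $\A_2^0$.
\end{proposition}

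\begin{proof}
Work on a small open set where all bundles are trivial and multipliers are regular. Fix $c>0$. The projection $\pi$ onto the modes with $|\gamma_1|\le c$ has finite rank. Let $h$ vanish on these modes. On the others, let it contract with the vector Hermitian-dual to $\delta_{\gamma_1}/|\delta_{\gamma_1}|^2$. Then $[\bar\partial,h]=1-\pi$, and $\|h\|_0=O(1/c)$ by (ii).

Since $\bar\partial$ is a derivation, $D$ differs from both $e\bar\partial$ and $\bar\partial e$ by multipliers. Hence $H=ehe$ satisfies
\[
[D,H]=e-e\pi e+T,\qquad T=eTe\text{ regular},\qquad\|T\|_0=O(1/c).
\]
For large $c$ we can form $J=(1+T)^{-1}$. From $[D,[D,H]]=0$ we get $[D,T]=[D,e\pi e]$. Thus on $eF$
\[
[D,JH]=1-Je\pi e-J[D,e\pi e]JH,
\]
and the last two terms have finite rank.
\end{proof}

\begin{theorem}\label{grauert}
Let $K$ be cohesive over $\B=\A_2\ho\A_1^{op}$ and $M$ cohesive over $\A_1$. Then $K\otimes_{\A_1}M$ is quasi-cohesive and perfect over $\A_2$.
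\end{theorem}

\begin{proof}
Write $K$ and $M$ as graded summands of finite free modules. Then $K\otimes_{\A_1}M$ is a graded $\A_2$-linear summand of a finite sum of shifts of
\[
\B=\A_2\otimes_{\A_2^0}(\B^0\otimes\wedge P_1^\vee),
\]
so it is quasi-cohesive. Its differential is the compression of $d$ plus left and right multiplications. Reduction kills $R^{>0}$ and turns $d$ into $\bar\partial$. Apply Proposition \ref{finite} and Lemma \ref{reduction}(3).
\end{proof}

\begin{corollary}\label{hom}
Let $M,N$ be perfect $\A$-modules and $h^k(s)=\dim H^k\Hom(M_s,N_s)$.
\begin{enumerate}
\item $\sHom(M,N)$ is perfect over $R$, and the $h^k$ are upper semicontinuous.
\item Suppose that $h^0=1$ and $h^k=0$ for $k<0$. Then $\sHom(M,N)$ has no negative cohomology sheaves. Its zeroth cohomology sheaf is an invertible $\Oo$-module with fibers $H^0\Hom(M_s,N_s)$.
\item Over a real interval the $h^k$ are constant, and the condition $M_t\simeq N_t$ is independent of $t$.
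\end{enumerate}
\end{corollary}

\begin{proof}
We may work locally with cohesive modules. For (1), apply the theorem to $\A_2=R$ and $K=M^\vee$.

For (2), Lemma \ref{reduction}(2) gives a local model whose reduction is minimal at a chosen point. It has no terms of negative degree and has a line bundle in degree zero. Since $h^0=1$ everywhere, the reduced differential vanishes on this line bundle. So the line bundle is flat, and the Poincar\'e lemma gives a flat generator.

For (3), a cohesive $R$-module is a complex of vector bundles with a connection commuting with the differential. So the $h^k$ are constant, and a closed morphism at one point extends by parallel transport. Its cone is contractible at $t$ exactly when the endomorphism complex of that cone is acyclic at $t$. This is independent of $t$.
\end{proof}

\section{Poincar\'e modules}

Call a torus datum \emph{neutral} if $\phi$ has constant rank $2m=\operatorname{rk}\Xi$. Then $\E=E/\ker\phi$ is a complex symplectic bundle with connection. By (ii), the maps $P\to\E$ and $\iota:X\to\E$ are injective. By (i), $\iota X$ is Lagrangian for $\operatorname{Re}\phi$. A point of $S$ is \emph{non-degenerate} if $\phi|_X$ is non-degenerate there, that is, if $X_\C\cong\E$. All data in this section are neutral.

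\subsection{Heisenberg complexes}

A \emph{Heisenberg complex} is a graded $R$-module $\Hs$ with the following operators:
\begin{itemize}
\item $\nabla$ of degree one, with the Leibniz rule;
\item $R$-linear $\rho(y)$ of degree zero, depending linearly on $y\in\E$;
\item $R$-linear $U(\gamma)$, $\gamma\in\Xi$, which make $\Hs$ an $\A^0$-module.
\end{itemize}
With $\rho_a=\rho(p_a)$, we require
\begin{gather*}
[\rho(y),\rho(y')]=\phi(y,y'),\qquad U(\gamma)\rho(y)U(\gamma)^{-1}=\rho(y)+\phi(\gamma,y),\qquad[\nabla,\rho(y)]=\rho(\nabla y),\\
[\nabla,U(\gamma)]=\bigl(\rho(\theta_\gamma)+\tfrac12\phi(\gamma,\theta_\gamma)\bigr)U(\gamma),\qquad\nabla^2=\tfrac12\kappa^{ab}\rho_a\rho_b.
\end{gather*}
For $c\in\Cl$ let $r(c)$ be graded right multiplication on $\Cl$, and put $r^a=r(\zeta^a)$.

\begin{proposition}
$\Cl\otimes_R\Hs$ is an $\A$-module, with $u_\gamma$ acting as $\alpha_\gamma\otimes U(\gamma)$ and $\D=d+\nabla+r^a\rho_a$.
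\end{proposition}

\begin{proof}
Since $\zeta^ap_a$ is parallel, $[d+\nabla,r^a\rho_a]=0$. From $[r^a,r^b]=-\kappa^{ab}$ we get $(r^a\rho_a)^2=r(\Theta)-\frac12\kappa^{ab}\rho_a\rho_b$. Hence $\D^2=[\Theta,-]+r(\Theta)=\Theta$.

The Leibniz rule for $\Cl$ holds because left and right multiplications commute. Using \eqref{dalpha}, the three summands of $\D$ contribute
\[
\delta_\gamma-r(\delta_\gamma),\qquad\rho(\theta_\gamma)-\tfrac12\phi(\theta_\gamma,\gamma),\qquad r(\delta_\gamma)-\rho(\theta_\gamma)+\phi(\theta_\gamma,\gamma)
\]
to $[\D,u_\gamma]u_\gamma^{-1}$. Their sum is $\eta_\gamma$.
\end{proof}

\begin{example}\label{schr}
Let $S$ be a non-degenerate point. Let $\Hs\cong\Ss(\R^m)$ be the Schr\"odinger representation, with $U(x)=e^{\rho(x)}$ for $x\in X$, and let $\Hs^\vee$ be the conjugate space, viewed as functionals on $\Hs$. We call $\K=\wedge P^\vee\otimes\Hs$ the \emph{Heisenberg module}.

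By Rieffel \cite[\S\S2--3]{Ri}, $\Hs$ is finitely generated projective over $\A^0$. Its dual is $\Hs^\vee$, under the pairing $\langle f,g\rangle=\sum_\gamma g(U(-\gamma)f)u_\gamma$. Its endomorphisms are the rapidly decreasing sums of $U(\lambda)$ over the adjoint lattice. By (ii), such a sum commutes with $\rho(P)$ only if it is scalar. So $\K$ is cohesive, and
\begin{equation}\label{simple}
H^{<0}\End(\K)=0,\qquad H^0\End(\K)=\C.
\end{equation}
The Weyl transform $\hat G(w)=\operatorname{Tr}(U(w)G)$ identifies $\Hs\ho\Hs^\vee$ with $\Ss(X)$. Left and right composition become
\begin{equation}\label{weyl}
U(x):\ \hat G\mapsto e^{\pm\phi(w,x)/2}\hat G(w+x),\qquad\rho(y):\ \hat G\mapsto\bigl(\partial_y\pm\tfrac12\phi(w,y)\bigr)\hat G,
\end{equation}
with the upper sign for left composition.
\end{example}

\subsection{Local models}

A \emph{polarization} is a complex Lagrangian subbundle $Y\subset\E$ transverse to $\iota X$. Polarizations exist locally. To see this at a point, write $\iota X=X'\oplus X''$, where $X'=\iota X\cap i\iota X$ is the radical of $\phi|_X$. Then $\E=(X'\oplus X'^\vee)\oplus X''_\C$. Take the sum of $X'^\vee$ and a positive Lagrangian in $X''_\C$.

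The isomorphism $X\cong\E/Y$ is a complex structure on $X$, with $X^{0,1}=\iota_\C^{-1}(Y)$. Let $q(Y)$ be the number of negative eigenvalues of the Hermitian form $\phi(y,\bar y)$ on $X^{0,1}$. A vector in its radical is orthogonal to $X$ and to $Y$. So the radical is $X_\C\cap\ker\phi$, which is independent of $Y$ and vanishes exactly at non-degenerate points.

\begin{proposition}\label{local}
A polarization $Y$ and a square root of $\det(\E/Y)$ determine a Heisenberg complex $\Hs_Y$. The module $\K_Y=\Cl\otimes_R\Hs_Y$ is quasi-cohesive and perfect. At a non-degenerate point, its fiber is homotopy equivalent to $\K[-q(Y)]$.
\end{proposition}

\begin{proof}
\emph{Construction.} Choose a local frame in which elements of $\E$ are pairs $y=(y_+,y_-)\in\C^m\times\C^m$, with $\phi(y,y')=y_+y'_--y_-y'_+$ and $Y=\{y_+=0\}$. Identify $w\in X$ with $z=w_+\in\C^m$, and put $\psi=e^{-w_+w_-/2}$. Set
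\[
\Hs_Y=R\otimes\psi\,\Ss(\C^m)\otimes\wedge\langle d\bar z\rangle,
\]
where the Schwartz functions depend smoothly on the base. Define
\[
\rho(y)=y_+\partial_z+y_-z,\qquad(U(x)f)(z)=e^{x_-z+x_+x_-/2}f(z+x_+).
\]
On forms, $U(x)$ also replaces $d\bar z$ by $d\bar z+d\bar x_+$. Conjugation by $\psi$ turns $U(x)$ into the unitary operator in \eqref{weyl} with the upper sign. So $\A^0$ acts on $\Hs_Y$. The rule for $d\bar z$ cancels the antiholomorphic derivatives in the chain rule, leaving
\[
[d+\bar\partial,U(x)]=\bigl(\rho(d\iota x)+\tfrac12\phi(\iota x,d\iota x)\bigr)U(x).
\]
Let $A\mapsto\hat A$ be the Lie algebra map from $\mathfrak{sp}(\E)$ to symmetric quadratic expressions in $\rho$ with $[\hat A,\rho(y)]=\rho(Ay)$. Put $\nabla=d+\bar\partial+\hat A$, where $A$ is the connection form of $\E$. We have $[\hat A,U(x)]=(\rho(Ax)+\frac12\phi(x,Ax))U(x)$, and $\nabla^2$ is the quantized curvature. With \eqref{kappa}, all the axioms follow.

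A change of frame $g$ preserving $Y$ acts by a linear substitution in $z$, multiplication by a holomorphic Gaussian, and the square root of a determinant. We again replace $d\bar z$ by the total differential of the new $\bar z$. The resulting operator $G$ intertwines $\rho$ and $U$, and $[d+\bar\partial,G]=\widehat{dg\,g^{-1}}\,G$ by the same cancellation. So the local complexes glue.

\emph{Perfectness.} Let $\iota_+:X\to\C^m$ be the first component of $\iota$. The forms $d\bar z-(d\bar\iota_+)(w)$ are invariant under $\Xi$. Using them as generators shows that $\K_Y$ is quasi-cohesive. Its reduction is $\Ss(X)\otimes\wedge^{0,*}X^\vee$. The components of the differential are
\begin{equation}\label{dbar}
\psi^{-1}\partial_y\psi=\partial_y-\tfrac12\phi(w,y),\qquad y\in X^{0,1}.
\end{equation}

Choose finitely many real bump functions $g_j$ on $X$, each with disjoint $\Xi$-translates of its support, such that $\sum_{j,\gamma}g_j(w+\gamma)^2=1$. Every $f\in\Ss(X)$ equals $\sum c_{j\gamma}U(\gamma)g_j$, where $c_{j\gamma}$ is the periodization of $f\,\overline{U(\gamma)g_j}$. This exhibits $\Ss(X)$ as a summand of a finite free module over $\A^0\ho C^\infty(X/\Xi)$. The operators \eqref{dbar} commute with $\A^0$ and obey the Leibniz rule for $\bar\partial$ on $X/\Xi$. So Proposition \ref{finite} applies, with coefficients $\A^0$, and $\K_Y$ is perfect.

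\emph{Non-degenerate fibers.} By \eqref{weyl} and \eqref{dbar}, the fiber of $\Hs_Y$ is the completed tensor product of $\Hs$ with the Koszul complex of $Y$ acting on $\Hs^\vee$. Diagonalize $\phi(y,\bar y)$. Each basis vector then acts on one variable of $\Hs^\vee$. A positive one is an annihilation operator, which is onto with one-dimensional kernel. A negative one is a creation operator, which is injective with one-dimensional cokernel. So the cohomology is $\Hs$, in degree $q=q(Y)$.

The generator of $U(tx)$ differs from $\rho(\iota x)$ by a derivative in $\bar z$, which is null-homotopic. Hence $\rho$ induces the Schr\"odinger action on cohomology. We obtain quasi-isomorphisms of Heisenberg complexes
\[
\Hs_Y\longleftarrow\tau_{\le q}\Hs_Y\longrightarrow\Hs[-q].
\]
Since $\K$ is cohesive, filtering by $\zeta$-degree shows that $\Hom(\K,-)$ takes the associated module maps to quasi-isomorphisms. This gives a map $\K[-q]\to\K_Y$ whose cone has acyclic reduction. It is an equivalence by Lemma \ref{reduction}(4).
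\end{proof}

\subsection{Rigidity and gluing}

A datum over a point is \emph{deformable} if it is the central fiber of a neutral datum over a real interval whose other fibers are non-degenerate. From now on all fibers are assumed deformable. We check this in each case where it is used.

\begin{definition}
A \emph{Poincar\'e module} is a perfect quasi-cohesive module each of whose fibers is homotopy equivalent to a shift of $\K_Y$, for some polarization $Y$ of that fiber.
\end{definition}

\begin{proposition}\label{rigid}
Let $K,K'$ be Poincar\'e modules. For each $s$ there is a unique integer $j(s)$ with $K_s\simeq K'_s[j(s)]$, and $j$ is locally constant. If $j=0$, then $\sHom(K,K')$ has no negative cohomology sheaves, its zeroth cohomology sheaf is a line bundle $\mathcal L$, and $K\otimes\mathcal L\simeq K'$.
\end{proposition}

\begin{proof}
Extend two polarizations $Y,Y'$ of a fiber along its deformation. Away from the center, $\K_Y$ and $\K_{Y'}$ are shifts of the Heisenberg module. By Corollary \ref{hom}(3), they are shifts of each other at the center too, and they satisfy \eqref{simple} there. This gives a unique $j(s)$.

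The lowest nonzero degrees of $H^*\Hom(K_s,K'_s)$ and $H^*\Hom(K'_s,K_s)$ are $j(s)$ and $-j(s)$. By semicontinuity neither can decrease near a given point, so $j$ is locally constant.

If $j=0$, Corollary \ref{hom}(2) gives $\mathcal L$. For a bounded complex of fine sheaves with no negative cohomology sheaves, every section of the zeroth one lifts to a global cocycle. So we obtain a map $K\otimes\mathcal L\to K'$ that is an equivalence on every fiber. Conclude by parts (4) and (1) of Lemma \ref{reduction}.
\end{proof}

The pairs consisting of a point $s$ and the homotopy type of a Poincar\'e module over $s$ therefore form a principal $\Z$-covering $\tilde S\to S$. Local Poincar\'e modules give its local sections. Let $\nu\in H^1(S,\Z)$ be its class.

On $\tilde S$, the local Poincar\'e modules with the tautological fibers are locally equivalent and have automorphism sheaf $\Oo^\times$. They form a gerbe, with a class $o\in H^2(\tilde S,\Oo^\times)$. Both classes are compatible with pullback.

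\begin{lemma}\label{glue}
If $S$ is compact and $o$ vanishes on a section of $\tilde S\to S$, then a cohesive Poincar\'e module exists.
\end{lemma}

\begin{proof}
There is a finite open cover $S_i$ with Poincar\'e modules $K_i$ and homotopy classes of equivalences satisfying the cocycle condition. Suppose that the first $k$ modules have been glued to $K'$ on $S'=S_1\cup\dots\cup S_k$. Put $S''=S_{k+1}$ and $K''=K_{k+1}$.

On $S'\cap S''$ the given classes define a section of the zeroth cohomology sheaf of $\sHom(K',K'')$. As above, it lifts to an equivalence $g$. Let $j',j'',j$ be the inclusions of $S'$, $S''$ and their intersection into the union, and set
\[
K=\Cone\bigl((g,-1):j'_*K'\oplus j''_*K''\to j_*K''\bigr)[-1].
\]
This module is quasi-cohesive, because $\A$ is locally finite free over $\A^0$. Its projections to $K'$ on $S'$ and to $K''$ on $S''$ are graded split. Their kernels are shifted cones of equivalences, so both projections are equivalences. Finish by induction and Lemma \ref{reduction}(3).
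\end{proof}

\begin{lemma}\label{crossing}
Suppose that a loop meets the degenerate locus at finitely many times. Suppose that at each of them the form $\frac d{dt}\phi(y,\bar y)$ on $X_\C\cap\ker\phi$ is non-degenerate. Then the monodromy of $\tilde S$ along the loop is the sum of the signatures of these forms.
\end{lemma}

\begin{proof}
Between crossings, the Heisenberg module is a continuous section of $\tilde S$. Near a crossing, $\K_Y$ is a continuous section, equal to $\K[-q(Y)]$ on either side. The number $-q(Y)$ jumps by the stated signature.
\end{proof}

\subsection{Vanishing of the gerbe}

\begin{theorem}\label{exist}
Let $S$ be a compact connected complex manifold, and suppose that $X$ is orientable with $w_2(X)=0$. Then a cohesive Poincar\'e module exists if and only if $\nu=0$.
\end{theorem}

\begin{proof}
A Poincar\'e module gives a section of $\tilde S$, so the condition is necessary. For the converse we compute $o$ on a universal base.

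\emph{Step 1: the universal datum.} Let $\Fr\to S$ be the bundle of real-linear injections $\iota:X_s\to\E_s$ on whose image $\phi$ is imaginary. Its fiber is the space of Lagrangian frames in $\R^{4m}$, which is homotopy equivalent to $U(2m)$.

On the base $\Fr$ take the lattice $\Xi$ and the bundle $P'=\E$. Pull back $\phi$ along the map $X_\C\oplus P'\to\E$, $x+p\mapsto\iota x+p$. Give $P'$ the connection of $\E$, and put $\theta_\gamma=\nabla(\iota\gamma)\in R^1\otimes P'$. This is a neutral torus datum. Its fibers are deformable: in the coordinates of Proposition \ref{local}, adding $t\bar w_+$ to $w_-$ changes the Hermitian form by $t$ times a definite form.

The original $\iota$ is a section of $\Fr$. Let $\A'$ be the algebra of the datum pulled back along it. The parallel inclusion $P\subset\E$ induces a map of curved dg-algebras $\A'\to\A$, and extension of scalars takes $\K_Y$ to $\K_Y$. So $\nu$ is pulled back from $\Fr$, and it suffices to find a Poincar\'e module over $\A'$.

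\emph{Step 2: the gerbe comes from $S$.} In a fiber of $\Fr$ consider the loop
\[
\iota_t(w)=(w\cos t,\ \bar w\sin t),\qquad w\in\C^m,\quad0\le t\le2\pi.
\]
Here $\phi(w,w')=\cos t\sin t\,(w\bar w'-\bar ww')$. The radical is spanned by the $\partial_{\bar w}$ at $t=0,\pi$ and by the $\partial_w$ at $t=\frac\pi2,\frac{3\pi}2$. All four crossing forms are negative definite. By Lemma \ref{crossing}, $\nu$ is nonzero on $\pi_1U(2m)=\Z$. Hence each component of a fiber of $\widetilde{\Fr}\to S$ is a universal cover of the fiber of $\Fr$. It has the homotopy type of $SU(2m)$ and is $2$-connected.

As $\nu=0$ on $S$, our section lifts to $\widetilde{\Fr}$. Let $Z$ be the union of the fiber components that meet this lift. Then $Z\to S$ is a bundle with $2$-connected fibers, and $\Oo_Z^\times$ is the inverse image of $\Oo_S^\times$. By the Leray spectral sequence, $o|_Z$ is the pullback of a class $o_S\in H^2(S,\Oo^\times)$.

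\emph{Step 3: $o_S=0$.} Orient $X$. Let $Z'\to S$ be the bundle of pairs $(\iota,Y)$ such that $\iota X$ and $Y$ are complementary complex Lagrangians and $X\to\E/Y$ preserves orientation. Its fiber is
\[
\bigl(Sp(2m,\C)\times GL^+(2m,\R)\bigr)/GL(m,\C).
\]
This is connected and simply connected, since $\pi_1GL(m,\C)\to\pi_1GL^+(2m,\R)$ is onto. So pullback to $Z'$ is injective on $H^2(S,\Oo^\times)$.

On $Z'$ the polarization $Y$ is global. The bundle $\det(\E/Y)$ has a square root, because $\E/Y\cong X$ and $w_2(X)=0$. Thus $\K_Y$ is a global Poincar\'e module on $Z'$. It defines a lift $Z'\to\widetilde{\Fr}$ along which $o$ vanishes. The fiber components of $\widetilde{\Fr}$ form a covering of $S$ on whose fibers $\Z$ acts transitively, and $Z'$ has connected fibers. So after a shift the lift lands in $Z$. Hence $o_S=0$, and Lemma \ref{glue} applies.
\end{proof}

\section{Fourier--Mukai duality in families}

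\subsection{T-dual pairs and the Maslov class}

Take T-dual holomorphic families, with torus data as in Example \ref{triples}. On the direct sum datum, with $X=V^\vee\oplus V$, use the form
\[
\phi=\phi_2-\phi_1+2\pi i\bigl(x'(v)-x(v')\bigr).
\]
The last term is evaluated on the $X_\C$-components $(x,v)$ and $(x',v')$. It is parallel and vanishes on $P$. Its effect on \eqref{product} is undone by multiplying $u_{(x,v)}$ by $(-1)^{x(v)}$. So the algebra of this datum is $\B=\A_2\ho\A_1^{op}$.

\begin{lemma}\label{pair}
This datum is neutral, $X$ is orientable with $w_2(X)=0$, and $2\nu=\pm\mu(W_1,W_2)$. Each fiber is deformable, and either of the two triples can be kept constant in the deformation.
\end{lemma}

\begin{proof}
A pair $(y_1,y_2)$ is orthogonal to $P$ exactly when $y_i\in L_i$. It is then orthogonal to $X$ exactly when $j_1(y_1)=j_2(y_2)$ in $(V\oplus V^\vee)_\C$. By T-duality, $\ker\phi$ has rank $2n$, so $\phi$ has rank $4n$. The same description gives
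\[
X_\C\cap\ker\phi=\{u+i\J u:\ u\in W_1\cap W_2\}.
\]
Since $V$ is a complex bundle, $X$ is orientable and $w_2(X)=w_1(V)^2=0$.

Split $V\oplus V^\vee$ into orthogonal $\J$-invariant positive and negative parts. The invariant maximal isotropic subspaces are the graphs of $\J$-linear anti-isometries between them. Composing with $e^{t\J}$ moves $W_1$ so that it is transverse to $W_2$ for small $t\ne0$. By Example \ref{triples}, this gives a deformation with $\J$ and the second triple constant. We may equally move $W_2$.

To compare the classes on a loop, perturb $W_2$ along it, through invariant subspaces, so that all crossings are regular. After identifying nearby symplectic spaces $\E$, this is a small deformation of the corresponding loop in $\Fr$. So neither class changes its value. For $y=u+i\J u$, the form in Lemma \ref{crossing} is
\[
4\pi(\dot\beta_2-\dot\beta_1)(u,\J u).
\]
By Robbin and Salamon \cite{RS}, $\mu$ is the sum of the signatures of the real forms $\langle\J u,\dot u_1-\dot u_2\rangle$ on $W_1\cap W_2$, where $u_i(t)\in W_i(t)$ are curves through $u$. Using the graph descriptions of the $W_i$, these forms equal $(\dot\beta_1-\dot\beta_2)(u,\J u)$. The real signature of a Hermitian form is twice its complex signature.
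\end{proof}

\subsection{The inversion formula}

Let $K$ be a cohesive Poincar\'e module over $\B$, and let $K^\vee=\Hom_\B(K,\B)$. By Theorem \ref{grauert}, the dg-functors
\[
\Phi=K\otimes_{\A_1}-,\qquad\Psi=K^\vee\otimes_{\A_2}-
\]
preserve perfect modules. Compose the evaluation $K\otimes_RK^\vee\to\B$ with the trace of Lemma \ref{trace} on one factor. This gives closed natural maps
\begin{equation}\label{counit}
\Phi\Psi N\to N\otimes\ell_1[-n],\qquad\Psi\Phi M\to M\otimes\ell_2[-n],
\end{equation}
which commute with passage to fibers.

\begin{proposition}\label{inversion}
For cohesive $M$ and $N$, the maps \eqref{counit} are homotopy equivalences on every fiber.
\end{proposition}

\begin{proof}
We treat the first map. For the second, exchange the indices and exchange left and right in \eqref{weyl}.

\emph{Step 1: reductions.} Deform the fiber as in Lemma \ref{pair}, keeping $\A_2$ and $N$ constant. Extend $K$ by a cohesive model of a shift of $\K_Y$. The cone of \eqref{counit} is perfect over the interval. By Corollary \ref{hom}(3), it suffices to treat one non-degenerate fiber. So let $S$ be a non-degenerate point and $K=\K$. By Lemma \ref{reduction}(4), we only need a quasi-isomorphism on reductions.

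We may complete the outer tensor product. Indeed, choose an equivalence $f:M'\to\Psi N$ with $M'$ cohesive. It is continuous, and $\K\otimes_{\A_1}M'$ is already complete. Filter the reduction of $\K\ho_{\A_1}\Cone(f)$ by the degree in $P_1^\vee$. The quotients are retracts of finite sums of $\A_2^0\ho\Cone(f)^\red$, so they are acyclic.

\emph{Step 2: the complex.} Write $X=X_1\oplus X_2$, and let $Z\subset X$ be the $\phi$-orthogonal of $X_1$. The form $\phi/2\pi i$ pairs $\Xi_1$ and $\Xi_2$ unimodularly, so $X=X_2\oplus Z$.

By \eqref{weyl}, conjugation by $U(\gamma)$ on $\Hs\ho\Hs^\vee=\Ss(X)$ is multiplication by $e^{\phi(w,\gamma)}$. For a basis of $\Xi_1$, the functions $e^{\phi(w,\gamma)}-1$ are $e^{2\pi it_k}-1$ in linear coordinates $t_k$ on $X/Z$. Dividing by them one variable at a time gives
\[
\Hs\ho_{\A_1^0}\Hs^\vee=\Ss(\Xi_2\oplus Z)=\Ss(Z)\ho\A_2^0
\]
as a right $\A_2^0$-module.

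For a basis $p_a$ of $P_1$, the functions $z_a=\phi(w,p_a)$ are complex coordinates on $Z\cong X/X_2$. The image of $P_2$ in $\E=X_\C$ is orthogonal to $X_1$ and to $P_1$. It is therefore the space of $(0,1)$-vectors of $Z$.

The differential on $\K\ho\K^\vee$ is $G\mapsto\zeta^c\rho_cG-G\rho_c\zeta^c$. Hence the reduction of $\K\ho_{\A_1}\Psi N$ is
\[
\Ss(Z)\otimes\wedge P_1^\vee\ho N,\qquad D=z_a\zeta^a-\bigl(\partial_{p_b}-\tfrac12\phi(w,p_b)\bigr)\zeta^b+\D_N,
\]
where $a$ indexes $P_1$ and $b$ indexes $P_2$. The map \eqref{counit} evaluates at $z=0$, takes the top degree in $P_1^\vee$, and projects to $N^\red$.

\emph{Step 3: its cohomology.} The sequence
\[
0\to\Ss(\C)\xrightarrow{z}\Ss(\C)\to\C[[\bar z]]\to0
\]
is exact, by Borel's lemma and because flat functions are divisible by $z$. By nuclearity, the Koszul differential $z_a\zeta^a$ then has cohomology only in top degree. Filtering by the degree in $N$ shows that antiholomorphic Taylor expansion is a quasi-isomorphism onto $\C[[\bar z_1,\dots,\bar z_n]]\ho N\otimes\ell_1[-n]$.

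Give each $\bar z$ and each $\zeta^b$ weight one. This filtration is complete. Its associated graded is the polynomial de Rham complex in $\bar z$, tensored with $N^\red$. All positive weights are acyclic. The projection to weight zero is the map \eqref{counit}.
\end{proof}

\subsection{The duality theorem}

\begin{theorem}\label{main}
Let $\A_1,\A_2$ be the algebras of T-dual holomorphic families over a compact connected complex manifold $S$, for any choice of the auxiliary connections.
\begin{enumerate}
\item A cohesive Poincar\'e module $K$ over $\A_2\ho\A_1^{op}$ exists if and only if $\mu(W_1,W_2)=0$.
\item Any other one is homotopy equivalent to $K\otimes\mathcal L[j]$, for a holomorphic line bundle $\mathcal L$ on $S$ and an integer $j$.
\item $K\otimes_{\A_1}-$ induces a quasi-equivalence $\mathcal P_{\A_1}\simeq\mathcal P_{\A_2}$, with inverse kernel $K^\vee\otimes\det P_1[n]$.
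\end{enumerate}
\end{theorem}

\begin{proof}
The group $H^1(S,\Z)$ is torsion free, so (1) follows from Lemma \ref{pair} and Theorem \ref{exist}. Part (2) is Proposition \ref{rigid}.

For (3), replace $\mathcal P_{\A_i}$ by the quasi-equivalent dg-category of modules homotopy equivalent to cohesive ones. By Theorem \ref{grauert} and Lemma \ref{reduction}(3), $\Phi$ and $\Psi$ act between these categories. The cones of \eqref{counit} have cohesive models with contractible fibers. They are contractible by parts (4) and (1) of Lemma \ref{reduction}. Since tensoring with $\ell_i[-n]$ is invertible, $\Phi$ is a quasi-equivalence with the stated inverse.
\end{proof}

It remains to show that the obstruction occurs, and that no other equivalence need replace the missing one.

\begin{theorem}\label{counter}
Let $S=\C/\Z[i]$ and $T=\C^2/\Z[i]^2$. There are T-dual holomorphic families over $S$, with $\J$ constant, such that $H^0\mathcal P_{\A_1}\cong D^b_{coh}(T\times S)$, while every cohesive $\A_2$-module has only finitely many non-contractible fibers. The two homotopy categories are not equivalent as triangulated categories.
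\end{theorem}

\begin{proof}
\emph{The families.} On $V=\C^2$, with its standard complex structure $I$, put
\[
\omega=\partial_{x_1}\wedge\partial_{y_1}+\partial_{x_2}\wedge\partial_{y_2},\qquad\beta_1=2(\partial_{x_1}\wedge\partial_{x_2}-\partial_{y_1}\wedge\partial_{y_2}).
\]
The first family is the constant triple $(I,\beta_1,0)$ with the trivial connection. As $\beta_1$ is even, $\A_1$ is the Dolbeault algebra of $T\times S$. Block's theorem \cite{Bl} identifies $H^0\mathcal P_{\A_1}$ with $D^b_{coh}(T\times S)$.

For $t=\pi\operatorname{Re}s$ define
\[
W_2(s)=e^{\beta_1}\{x\cos t+\omega^\sharp x\sin t:\ x\in V^\vee\}.
\]
This is well defined on $S$ and maximal isotropic. It is $\J$-invariant because $\omega$ has type $(1,1)$. We have $\omega\wedge\beta_1=0$ and $\beta_1^2=4\omega^2$, so $\beta_1\cos t+\omega\sin t$ is non-degenerate for all $t$. Thus $W_2$ is transverse to $V^\vee$. By Example \ref{triples}, it defines a T-dual holomorphic family on the dual torus.

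Along the real loop in $S$, the subspace $W_2$ meets $W_1=e^{\beta_1}V^\vee$ only at $t=0$. The crossing form there is definite. So $\mu$ takes the value $\pm4$ on this loop, and $\nu\ne0$.

\emph{Supports.} Cover $S$ by small discs $S_i$ with cohesive Poincar\'e modules, and let $\Phi_i,\Psi_i$ be the associated functors. The derived category of a smooth projective variety has a generator, that is, an object with nonzero graded Hom to every nonzero object \cite{BV}. Let $G$ be a cohesive module representing a generator on $T$, extended constantly over $S$.

For a cohesive $\A_2$-module $N$, the $R$-module $\sHom(G,\Psi_iN)$ is perfect. By \cite[\S4]{Bl} it is locally equivalent to the Dolbeault complex of a finite complex of holomorphic vector bundles. So its fiber cohomology has constant dimensions outside a discrete subset of $S_i$.

On overlaps these complexes differ locally by the shifts that define $\nu$. If their generic cohomology were nonzero, its lowest degrees would express that cocycle as a coboundary. Since $\nu\ne0$, the generic cohomology vanishes. As $G$ is a generator, Proposition \ref{inversion} gives $N_s\simeq0$ outside a finite set.

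\emph{Inequivalence.} Choose $s\in S_i$ outside this finite set, with a local coordinate $z$ vanishing only at $s$. The module $\Phi_i(G)\otimes\Cone(z)$ has a nonzero fiber at $s$ and is contractible elsewhere. Glue it to zero on $S\setminus\{s\}$ by the cone construction in Lemma \ref{glue}. This yields a nonzero object $N'$ of $H^0\mathcal P_{\A_2}$. All fibers of $\sHom(N,N')$ are acyclic, so $H^*\Hom(N,N')=0$. Thus $H^0\mathcal P_{\A_2}$ has no generator, whereas $D^b_{coh}(T\times S)$ has one.
\end{proof}

\end{document}
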